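\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\np}{{\rm NP}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}
\title{Monroe's Rule in One-Dimensional Electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Monroe's rule elects a committee and divides the voters equally among
  its members, so as to minimize either the total or the largest
  dissatisfaction. Both versions are hard to compute, and it has been
  asked whether the hardness disappears, for the standard Borda measure
  of dissatisfaction, when preferences are one-dimensional. We answer
  three such questions in the negative. The utilitarian version is
  NP-complete for single-peaked electorates, and also for narcissistic
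  single-crossing ones. In fact, it is NP-complete, and W[2]-hard in the
  committee size, when voters and candidates are points on the real line.
  The egalitarian version is NP-complete for single-crossing electorates.
  On the positive side, for single-peaked electorates we give an
  algorithm that is subexponential in the total dissatisfaction.
\end{abstract}

\section{Introduction}\label{sec:intro}

Monroe's rule~\cite{monroe} is one of the basic proposals for electing a
proportional parliament without party lists. It chooses $k$ candidates and
assigns every voter to one of them, in such a way that all members speak
for the same number of voters and the voters rank their representatives as
highly as possible. A voter's dissatisfaction is usually measured in Borda's
manner, as the number of candidates she prefers to her representative. The
\emph{utilitarian} version of the rule minimizes the sum of these numbers,
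and the \emph{egalitarian} version, due to Betzler, Slinko, and
Uhlmann~\cite{bsu}, minimizes their maximum. Dropping the requirement of
equal districts gives the rule of Chamberlin and Courant~\cite{cc}.

The drawback of these rules is that their outcomes are NP-hard to
compute~\cite{prz,lb,bsu}. A well-studied remedy is to assume that the
election is governed by a single issue, so that the preferences are
single-peaked or single-crossing (see the survey~\cite{elp}). For the
Chamberlin--Courant rule the remedy is fully successful: both versions are
polynomial-time computable for single-peaked~\cite{bsu} and for
single-crossing~\cite{syfe} electorates.

For Monroe's rule the picture has been incomplete. Betzler et
al.~\cite{bsu} gave a polynomial-time algorithm for the egalitarian version
in single-peaked electorates. They proved the utilitarian version NP-hard
there, but only for a specially designed measure of dissatisfaction, and
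left the Borda case open. Skowron, Yu, Faliszewski, and Elkind~\cite{syfe}
proved that the utilitarian Borda version is NP-hard for single-crossing
electorates. They also solved the egalitarian version for single-crossing
electorates that are narcissistic, i.e., in which every candidate is
somebody's favorite. They asked about the egalitarian version without this
assumption, and about the utilitarian version with it. Later work gave
algorithms for the egalitarian version in electorates that are both
single-peaked and single-crossing~\cite{efs}, and for approval ballots in
which each candidate is approved by an interval of voters~\cite{chs}. To the
best of our knowledge, the three questions have remained open.

In this paper we show that all three problems are NP-complete. Our starting
point is an idea that Schlotter, Faliszewski, and Elkind~\cite{sfe} developed
for a different problem, support bribery. They observed that when a top
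segment of a single-peaked vote is extended until it reaches a given
candidate, it grows by two intervals of the axis: a \emph{base}, which
contains that candidate, and a \emph{shadow} at the opposite end. By placing
dummy candidates on the axis, they made the mere lengths of such extensions
act as prices, and so obtained hardness for unit costs. Now, Borda
dissatisfaction is exactly the length of the extension that leads from a
voter's favorite to her representative. We put the dummies in the shadows,
and we position the voters so that each type of voter has a private stretch
of the axis for this purpose. This lets us write an arbitrary $0/1$ matrix
into the dissatisfaction values, up to terms that cancel because the
districts have equal size. The construction needs nothing beyond distances on
the real line, so it settles both utilitarian questions and also strengthens
the hardness result of~\cite{syfe}.

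The egalitarian version has no sums in which unwanted terms could cancel.
There, too, we use dummies to control the lengths of top segments, which
allows us to work with approval sets of any size. The main new ingredient is
a way to simulate a planar formula by two nested systems of tight capacity
constraints that do not interfere with each other.

We fix our terminology in Section~\ref{sec:prelim}.
Section~\ref{sec:util} contains the hardness results for the utilitarian
version, followed by a parameterized algorithm, and Section~\ref{sec:egal}
treats the egalitarian version. Section~\ref{sec:concl} lists some questions
that remain.

\section{Preliminaries}\label{sec:prelim}

An \emph{election} $E=(C,V)$ consists of a set $C$ of $m$ candidates and a
list $V$ of $n$ voters, each of whom ranks $C$ without ties. The
\emph{dissatisfaction} $\mu_v(c)$ of a voter $v$ with a candidate $c$ is the
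number of candidates that $v$ ranks above $c$.

An election is \emph{single-peaked} if $C$ has a linear order, the
\emph{axis}, in which every top segment of every vote is an interval; such an
axis can be found in polynomial time~\cite{elo}. It is \emph{single-crossing}
if the voters can be listed so that the relative order of any two candidates
changes at most once along the list. It is \emph{1-Euclidean} if voters and
candidates can be placed on the real line so that each voter ranks the
candidates by increasing distance. A 1-Euclidean election is both
single-peaked and single-crossing, as the left-to-right orders show. An
election is \emph{narcissistic} if each candidate is ranked first by some
voter.

\medskip
\noindent{\bf Voting Rules\ }
Let $k\le\min\{m,n\}$. A \emph{Monroe assignment} is a map
$\Phi\colon V\to C$ whose image, the \emph{committee}, has $k$ \emph{members},
each of which serves $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ voters. Its
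\emph{cost} is $\sum_{v\in V}\mu_v(\Phi(v))$. When $k$ is clear, we write
$\opt(E)$ for the smallest cost.

\begin{definition}
  In \textsc{utilitarian Monroe} we are given an election and integers $k$
  and $R$, and we ask for a Monroe assignment of cost at most $R$. In
  \textsc{egalitarian Monroe} the input is the same, and we ask for a Monroe
  assignment $\Phi$ with $\mu_v(\Phi(v))\le R$ for all voters $v$.
\end{definition}

Both problems are clearly in $\np$. For a fixed committee, finding a cheapest
Monroe assignment is a minimum-cost flow problem with integer capacities.
Hence it takes polynomial time, and allowing voters to be split fractionally
among the members does not lower the cost~\cite{amo}. In particular,
\textsc{utilitarian Monroe} is solvable in time $m^k(n+m)^{O(1)}$.

\medskip
\noindent{\bf Hard Problems\ }
We reduce from two problems. Below, a vertex \emph{dominates} itself and its
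neighbors.

\begin{definition}
  In \textsc{dominating set} we are given a graph on the vertices
  $1,\dots,N$ and an integer $k\le N$, and we ask if there are $k$ vertices,
  not necessarily distinct, that together dominate all vertices.
\end{definition}

This problem is NP-complete and W[2]-hard for the parameter $k$~\cite{df}.
Under the Exponential Time Hypothesis (ETH), it has no algorithm with running
time $f(k)N^{o(k)}$ for any computable function $f$~\cite{chkx}.

\begin{definition}
  In \textsc{planar monotone 3-sat} we ask if a given CNF formula is
  satisfiable. Each clause has at most three literals, which are all positive
  or all negative. The formula comes with a crossing-free drawing in which
  the variables are disjoint segments of a horizontal line, the positive
  clauses are horizontal segments above this line, the negative clauses are
  horizontal segments below it, and each occurrence of a variable in a clause
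  is a vertical segment joining the two.
\end{definition}

De Berg and Khosravi~\cite{dbk} proved that this problem is NP-complete.

\section{The Utilitarian Rule for Single-Peaked Electorates}\label{sec:util}

Consider a voter on the real line and a candidate at distance $r$ to her
right. Her dissatisfaction counts the candidates between the two, but also
those within distance $r$ on her left. Thus dummies on the left can make her
dissatisfaction grow as we please along a row of candidates on the right. It
must still grow, however. In the next proof we offset this growth by voters
who look at the same row from the other side.

\begin{theorem}\label{thm:util}
  For 1-Euclidean elections, \textsc{utilitarian Monroe} is $\np$-complete
  and {\em W[2]}-hard with respect to $k$. Under ETH, it cannot be solved in
  time $f(k)(n+m)^{o(k)}$ for any computable function $f$.
\end{theorem}

\begin{proof}
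  We give a polynomial-time reduction from \textsc{dominating set} that
  preserves $k$. Set $\delta=1/(4(N+1))$ and $D=3kN$. For
  $e\in\{0,\dots,N\}$ and $j\in\{1,\dots,N\}$, let $\chi(e,j)=1$ if $e\ge1$
  and $j$ does not dominate $e$, and let $\chi(e,j)=0$ otherwise. Finally,
  let $h_e=e(k+1)$.

  \step{Candidates.}
  For $i=1,\dots,k$, \emph{zone} $i$ consists of the candidates
  $c_{i,1},\dots,c_{i,N}$, where $c_{i,j}$ is placed at $2i+j\delta$. At each
  of the points $1,3,\dots,2k+1$ we place a \emph{buffer} of $D$ dummies.

  For each $e\in\{0,\dots,N\}$ we also create \emph{dummies of type} $e$.
  Number the pairs $(i,j)$ by $q=(i-1)N+j$, and let $g_e(q)=q+\chi(e,j)$ and
  $g_e(0)=0$. The function $g_e$ is non-decreasing. For each pair $(i,j)$ we
  place $g_e(q)-g_e(q-1)$ dummies of type $e$ at the point
  \[
    -2h_e-2i-(j-\tfrac12)\delta .
  \]
  All dummies of type $e$ lie in the interval $(-2h_e-2k-1,\,-2h_e)$. Let
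  $A_e$ be the total number of dummies of types smaller than $e$.

  \step{Voters.}
  A \emph{remote voter of type} $e$ is placed at $-h_e$. There is one remote
  voter of each type $e\ge1$, and there are $(k-1)N$ of type $0$, so $kN$ in
  all. Writing $e(v)$ for the type of $v$, we set
  \[
    Q=N(D+2N)\frac{k(k+1)}2+\sum_{v\text{ remote}}(A_{e(v)}-1),\qquad
    P=Q+1,\qquad R=kP(N-1)+Q .
  \]
  Note that $Q\ge0$. Zone $i$ has $2P+2N$ \emph{local voters}: $P$
  \emph{left} ones at $2i$, and $P+2N$ \emph{right} ones at $2i+\frac14$.
  Thus $n=kL$ for $L=2P+3N$, and the size of the election is polynomial.

  All coordinates are multiples of $\delta/2$, and below we use only strict
  inequalities between distances. To remove ties, we move each point by less
  than $\delta/10$ so that the candidates become distinct and no voter is
  midway between two of them. This preserves all strict inequalities.

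  \step{Dissatisfaction values.}
  Let $v$ be a remote voter of type $e$. Her distance from $c_{i,j}$ is
  $h_e+2i+j\delta$. The candidates that are closer to her are $q-1$ candidates
  from the zones, $i$ buffers, $g_e(q)$ dummies of type $e$, and all dummies
  of smaller types, as these lie in $(-2h_e,0)$. All other candidates are
  strictly farther; in particular, dummies of larger types are at distance
  more than $h_e+2k+2$. Therefore
  \begin{equation}\label{eq:remote}
    \mu_v(c_{i,j})=A_e-1+\pi(i,j)+\chi(e,j),
    \quad\text{where }\ \pi(i,j)=iD+2(i-1)N+2j .
  \end{equation}

  A local voter of zone $i$ ranks this zone first. Her dissatisfaction with
  $c_{i,j}$ is $j-1$ if she is a left voter and $N-j$ if she is a right voter,
  and with any candidate outside the zone it is at least $N$. The total
  dissatisfaction of the local voters of zone $i$ with $c_{i,j}$ is
  $\ell(j)=P(N-1)+2N(N-j)$. Crucially, the sum
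  \begin{equation}\label{eq:cancel}
    \ell(j)+N\pi(i,j)=P(N-1)+iN(D+2N)
  \end{equation}
  does not depend on $j$. Further, a local voter $v$ of zone $i$ ranks any
  other zone $i'$ below the $|i-i'|$ buffers in between, and also below the
  adjacent buffer on her other side. Hence
  \begin{equation}\label{eq:leave}
    \mu_v(c_{i',j})\ge(|i-i'|+1)D\qquad\text{for all $i'\ne i$ and all $j$.}
  \end{equation}

  \step{Correctness.}
  Suppose that $j_1,\dots,j_k$ dominate the graph. Elect
  $c_{1,j_1},\dots,c_{k,j_k}$ and assign each local voter to the member in her
  zone. Assign the remote voter of type $e\ge1$ to a member $c_{i,j_i}$ with
  $\chi(e,j_i)=0$. Use the voters of type $0$ to give each member exactly $N$
  remote voters. By~\eqref{eq:remote} and~\eqref{eq:cancel}, the cost is $R$.

  Conversely, let $\Phi$ be a Monroe assignment of cost at most $R$, and
  suppose that $z$ zones contain no member. Then at most $z$ zones contain two
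  or more members, so at least $k-2z$ contain exactly one. The local voters of
  a zone contribute at least $2PN$ to the cost if it has no member, and at
  least $P(N-1)$ if it has exactly one. Consequently,
  \[
    R\ge 2zPN+(k-2z)P(N-1)=kP(N-1)+2zP .
  \]
  Since $P>Q$, we get $z=0$. Thus the committee is
  $\{c_{1,j_1},\dots,c_{k,j_k}\}$ for some $j_1,\dots,j_k$.

  Let $\pi_i=\pi(i,j_i)$, and define the \emph{reduced cost} of serving $v$ in
  zone $i$ to be $\mu_v(c_{i,j_i})-\pi_i$. Every member serves $L$ voters, so
  the cost of $\Phi$ is the sum of the reduced costs plus $L\sum_i\pi_i$. We
  claim that a local voter $v$ of zone $i$ has her smallest reduced cost in
  zone $i$. Indeed, if $s=|i-i'|\ge1$, then~\eqref{eq:leave} gives
  \[
    \mu_v(c_{i',j_{i'}})-\mu_v(c_{i,j_i})\ge(s+1)D-(N-1)
    > sD+2kN>\pi_{i'}-\pi_i .
  \]
  By~\eqref{eq:remote}, a remote voter of type $e$ served in zone $i$ has
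  reduced cost $A_e-1+\chi(e,j_i)$. Let $X$ be the sum of these values of
  $\chi$ over all remote voters. Each zone has $L-N$ local voters, so the cost
  of $\Phi$ is at least
  \[
    \sum_{i=1}^k\bigl(\ell(j_i)-(L-N)\pi_i\bigr)
    +\sum_{v\text{ remote}}(A_{e(v)}-1)+X+L\sum_{i=1}^k\pi_i ,
  \]
  which equals $R+X$ by~\eqref{eq:cancel}. Hence $X=0$, and every vertex is
  dominated by one of $j_1,\dots,j_k$.
\end{proof}

Most dummies in this construction are nobody's favorite, so one might hope
that narcissistic elections are easier. They are not, because the voters
needed to make an election narcissistic can be outnumbered.

\begin{theorem}\label{thm:narc}
  All statements of Theorem~\ref{thm:util} hold for elections that are both
  1-Euclidean and narcissistic.
\end{theorem}

\begin{proof}
  Let $(E,k,R)$ be an instance built in the previous proof, with $m$
  candidates and $kL$ voters, and set $\Lambda=2km^2+1$. Form $E'$ by taking
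  $\Lambda$ copies of each voter of $E$ and adding $k$ new voters next to each
  candidate, close enough to rank it first. The election $E'$ is 1-Euclidean
  and narcissistic, and its districts have size $\Lambda L+m$.

  Copying an optimal assignment for $E$ and adding $m$ new voters to each
  district shows that $\opt(E')\le\Lambda\,\opt(E)+km^2$. In the other
  direction, take an optimal assignment for $E'$ and delete the new voters.
  Each member now serves at most $\Lambda L+m$ copies. By reassigning at most
  $km$ copies, at an extra cost below $m$ each, we make every member serve
  exactly $\Lambda L$ of them. Averaging over the copies gives a fractional
  Monroe assignment for $E$ with the same committee, and its cost is at least
  $\opt(E)$. Hence $\opt(E')\ge\Lambda\,\opt(E)-km^2$. By the choice of
  $\Lambda$, we have $\opt(E)\le R$ if and only if
  $\opt(E')\le\Lambda R+km^2$.
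\end{proof}

Thus a one-dimensional structure does not help if the parameter is the
committee size. It does help if the parameter is the cost $R$. For
unrestricted elections this parameterization is W[1]-hard~\cite{cr}, whereas
for single-peaked ones we have the following result.

\begin{theorem}\label{thm:fpt}
  For single-peaked elections, \textsc{utilitarian Monroe} can be solved in
  time $2^{O(R^{2/3})}(n+m)^{O(1)}$.
\end{theorem}

\begin{proof}
  Let $c_1,\dots,c_m$ be the axis, and let $n_t$ be the number of voters whose
  favorite is $c_t$. If a voter with favorite $c_a$ is assigned to
  $c_b\ne c_a$, we record the \emph{move} $(a,b)$. Its \emph{length} $|a-b|$
  is at most her dissatisfaction. For $t=0,\dots,m$, a \emph{$t$-state} is a
  multiset of moves $(a,b)$ with $\min\{a,b\}\le t<\max\{a,b\}$ whose total
  length is at most $R$.

  Consider a $(t-1)$-state and a $t$-state that agree on all moves with no
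  endpoint at $t$. Together they specify the moves that leave $t$, say $x$ of
  them, and the moves that enter $t$, say $y$ of them. We allow a transition
  between the two states if $x\le n_t$ and the \emph{load} $n_t-x+y$ is $0$,
  $\lfloor n/k\rfloor$, or $\lceil n/k\rceil$. Its cost is the smallest total
  dissatisfaction with which the $x$ outgoing moves can be made by distinct
  voters with favorite $c_t$; this is a minimum-weight matching problem.

  A sequence of transitions from the empty $0$-state to the empty $m$-state
  with exactly $k$ nonzero loads describes a Monroe assignment of the same
  cost. Conversely, a Monroe assignment of cost at most $R$ yields such a
  sequence of no greater cost. Dynamic programming finds a cheapest sequence
  in time polynomial in $n$, $m$, and the number of states.

  It remains to count the $t$-states, and we may assume that $R\ge1$. At most
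  $2s$ different moves of length $s$ can occur in a $t$-state. Hence, for
  every $\tau>0$, the number of $t$-states is at most
  $e^{\tau R}\prod_{s\ge1}(1-e^{-\tau s})^{-2s}$. The logarithm of this
  expression is
  \[
    \tau R+2\sum_{j\ge1}\frac1j\cdot\frac{e^{-\tau j}}{(1-e^{-\tau j})^2}
    \ \le\ \tau R+\frac{2}{\tau^2}\sum_{j\ge1}\frac1{j^3}
    \ \le\ \tau R+\frac3{\tau^2},
  \]
  where we used $e^{u/2}-e^{-u/2}\ge u$ for $u>0$. For $\tau=R^{-1/3}$ the
  last bound is $4R^{2/3}$.
\end{proof}

\section{The Egalitarian Rule for Single-Crossing Electorates}\label{sec:egal}

Since \textsc{egalitarian Monroe} is easy for single-peaked
elections~\cite{bsu}, we now have to leave the real line. We first bring
\textsc{planar monotone 3-sat} into a form that matches the single-crossing
condition.

A partition of $\{1,\dots,M\}$ into \emph{blocks} is \emph{non-crossing} if
there are no points $a<b<a'<b'$ with $a,a'$ in one block and $b,b'$ in
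another. A list of sets is \emph{ordered} if, whenever $O$ precedes $O'$,
every element of $O\setminus O'$ is smaller than every element of
$O'\setminus O$.

\begin{definition}
  In \textsc{two-sided cover} we are given two non-crossing partitions
  $\calP_1$ and $\calP_2$ of $\{1,\dots,M\}$ into blocks of size at most
  three. Each block of each partition has a nonempty ordered list of subsets,
  called its \emph{options}. We ask if one option can be chosen for every
  block so that every point belongs to a chosen option.
\end{definition}

\begin{theorem}\label{thm:cover}
  \textsc{two-sided cover} is $\np$-hard.
\end{theorem}

\begin{proof}
  Take an instance of \textsc{planar monotone 3-sat}. By repeatedly deleting
  variables that do not occur with both signs, together with their clauses, we
  may assume that every variable occurs with both signs.

  Consider a variable with $s$ occurrences. List first its positive and then
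  its negative occurrences, each group from left to right in the drawing.
  Create the consecutive points
  \[
    r_0,\ o_1,\ r_1,\ o_2,\ \dots,\ o_s,\ r_s ,
  \]
  where $o_j$ stands for the $j$-th occurrence. The \emph{triple}
  $\{r_{j-1},o_j,r_j\}$ is a block of $\calP_2$ if this occurrence is
  positive, and of $\calP_1$ if it is negative. Whenever two neighboring
  triples belong to the same partition, split their common point into two
  consecutive points, one for each triple, and make these two points a block,
  called a \emph{link}, of the other partition. The triples and links of the
  variable now form a chain in which consecutive blocks share one point and
  belong to different partitions. Finally, add the block $\{r_0\}$ to
  $\calP_1$ and the block $\{r_s\}$ to $\calP_2$; each is its own only option.

  Each block of the chain has a \emph{left} option, which contains its first
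  point, followed by a \emph{right} option, which contains its last point.
  These two options partition the block. The middle point of a triple goes to
  the left option for a positive occurrence, and to the right option for a
  negative one.

  Concatenate the points of all variables in the order of the drawing. The
  points that stand for the occurrences in a clause form a block of $\calP_1$
  if the clause is positive, and of $\calP_2$ if it is negative. Its options
  are the sets obtained by omitting one point, listed by decreasing omitted
  point. Every point lies in exactly one block of each partition, and all
  lists are ordered. Two clauses of the same sign do not cross, because they
  are drawn disjointly on the same side of the line. All other blocks are
  intervals. Hence both partitions are non-crossing.

  Given a satisfying assignment, choose all left options in the chain of each
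  true variable and all right options in the chain of each false one. This
  covers all points except those that stand for false literals. In each clause
  we omit a true literal, which covers the rest.

  Conversely, consider a solution. In a chain, a left option cannot be
  directly followed by a right one, since the shared point would be uncovered.
  Thus a left option is followed by left options only. Set a variable to true
  if one of its positive triples has its left option chosen, and to false
  otherwise. The point omitted in a clause must be covered by its triple. If
  the clause is positive, this triple has its left option chosen, so the
  variable is true. If the clause is negative, the triple has its right option
  chosen, and then so do all positive triples, which precede it. In this case
  the variable is false. So every clause is satisfied.
\end{proof}

In the next reduction, each of the two partitions is simulated by voters who
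can be served in a range of places, and the two simulations are joined by
candidates who can serve a range of voters. The danger is that a voter takes a
free place that was meant for somebody else. We prevent this by making every
count tight, whichever options are chosen.

\begin{theorem}\label{thm:egal}
  \textsc{egalitarian Monroe} is $\np$-complete for single-crossing elections.
\end{theorem}

\begin{proof}
  We reduce from \textsc{two-sided cover} in two stages. In the first stage we
  construct an \emph{approval profile}: a list of candidates, a list of
  voters, and a set of approved candidates for each voter. A Monroe assignment
  is \emph{acceptable} if every voter approves her representative. An
  \emph{inversion} consists of candidates $c$ before $d$ and voters $u$ before
  $v$ such that $u$ approves $d$ but not $c$, while $v$ approves $c$ but not
  $d$. Our profile will have no inversions, and it will have an acceptable
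  assignment if and only if the given instance has a solution. In the second
  stage we turn it into a single-crossing election. The district size is
  $L=2M+8$ throughout.

  \step{Wings.}
  For each of the two partitions we build a separate \emph{wing}, as follows.
  Its candidates are grouped into \emph{zones}. Each point $e$ has a zone
  $Z_e$ with two candidates $x_e,y_e$, in this order. Each block $B$ has a
  zone $Z_B$ with one candidate for each option, in the order of the list. The
  zones are ordered $Z_1,\dots,Z_M$, with $Z_B$ inserted directly after
  $Z_{\max B}$. For $e\in B$, let $w(e)=2^r$, where $r$ is the number of
  points of $B$ larger than $e$, and let $w(B)=\sum_{e\in B}w(e)$. Then
  $w(e)\le4$, $w(B)\le7$, and
  \begin{equation}\label{eq:weights}
    w(e)>\sum_{e'\in B,\ e'>e}w(e').
  \end{equation}
  The voters of the wing, and their approvals within the wing, are these.
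  \begin{itemize}
  \item Zone $Z_e$ has $L-1-w(e)$ \emph{residents}, and zone $Z_B$ has
    $L-w(B)$ residents. A resident approves all candidates of her zone.
  \item Zone $Z_e$ also has two \emph{markers}. The first approves only $x_e$,
    and the second approves only $y_e$.
  \item Each point $e\in B$ has $2w(e)$ \emph{travelers}, who approve all
    candidates of the zones strictly between $Z_e$ and $Z_B$. Half of them are
    \emph{easy} and also approve all of $Z_e$ and $Z_B$. The other half are
    \emph{picky} and also approve $y_e$ and those options in $Z_B$ that
    contain $e$.
  \end{itemize}
  We list these voters zone by zone. For $Z_e$ we list the first marker, the
  second marker, and the residents. For $Z_B$ we list the travelers of the
  points of $B$, by increasing point, and then the residents. The \emph{level}
  of a voter is the number of markers in this list up to and including her.
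  In particular, the markers of $Z_e$ have levels $2e-1$ and $2e$.

  \step{Bridges.}
  We add $2M$ candidates $b_1,\dots,b_{2M}$, called \emph{bridges}, and, for
  each $t=1,\dots,2M$, we add $L-1$ \emph{central voters} of level $t$. Every
  voter of level $t$, central or not, approves $b_1,\dots,b_t$. There are no
  other approvals. The candidate list consists of the first wing, the bridges,
  and the second wing in reverse. The voter list consists of the first wing,
  the central voters, and the second wing in reverse.

  The committee size $k$ is $2M$ plus the total number of zones. A wing with
  $z$ zones has $zL+M$ voters, and there are $2M(L-1)$ central voters. So
  there are $kL$ voters in all.

  \step{There are no inversions.}
  Suppose that $c,d,u,v$ form an inversion. The candidates $c$ and $d$ are not
  both bridges, since whoever approves a bridge approves all earlier ones.
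  They do not belong to different wings, since all voters of the first wing
  precede all voters of the second. Reversing both lists preserves inversions
  and exchanges the roles of the wings. We may therefore assume that $c$ is in
  the first wing and that $d$ is in the same wing or is a bridge. Then $v$ is
  in the first wing, and hence so is $u$. The level of $v$ is at least that of
  $u$, so $d$ is not a bridge.

  If $c,d\in Z_e$, then $v$ is the first marker of $Z_e$, and $u$ is the
  second marker or a picky traveler of $e$. But these come after $v$. If
  $c,d\in Z_B$, then $v$ is a picky traveler of a point in $c\setminus d$, and
  $u$ is a picky traveler of a point in $d\setminus c$. As the list of options
  is ordered, $u$ again comes after $v$.

  Finally, let $c\in Z$ and $d\in Z'$, where the zone $Z$ precedes $Z'$. The
  \emph{span} of a traveler of $e\in B$ is the interval of zones from $Z_e$ to
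  $Z_B$, and the span of a resident or a marker is her own zone. Within the
  wing, a voter approves everything in the interior of her span and nothing
  outside her span. The voters are sorted by the right ends of their spans,
  with ties sorted by the left ends. Since $u$ approves $d$, the spans of $u$
  and $v$ end at $Z'$ or later. Since $v$ approves $c$ but not $d$, her span
  starts at $Z$ or earlier and ends exactly at $Z'$. Hence the span of $u$
  also ends at $Z'$, and it starts no later than that of $v$. Since $u$ does
  not approve $c$, both spans start exactly at $Z$. So $u$ and $v$ are
  travelers of the same point. Neither is easy, so they agree on $c$, a
  contradiction.

  \step{From a solution to an assignment.}
  Elect all bridges and all chosen options. For each point $e$, select a wing
  in which the chosen option of its block contains $e$. Elect $x_e$ in this
  wing and $y_e$ in the other one. Residents are served in their own zones,
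  and central voters of level $t$ are served by $b_t$.

  The elected $x_e$ also serves the first marker and the easy travelers of $e$
  in its wing. The second marker goes to $b_{2e}$, and the picky travelers go
  to the chosen option. The elected $y_e$ also serves the second marker and
  the picky travelers of $e$ in its wing. The first marker goes to $b_{2e-1}$,
  and the easy travelers go to the chosen option. This assignment is
  acceptable, and every member serves exactly $L$ voters.

  \step{From an assignment to a solution.}
  Consider an acceptable assignment. The central voters approve only bridges,
  and there are $2M(L-1)>(2M-1)L$ of them. So all bridges are elected, and
  they serve exactly $2M$ other voters. Each zone has at least $L-7>2M$
  residents, so it contains a member. By the choice of $k$, it contains
  exactly one. In particular, we obtain one option for each block.

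  In each of the $2M$ zones of the form $Z_e$, one marker does not approve the
  member of her zone and must be served by a bridge. We call her
  \emph{stranded}. It follows that the bridges serve precisely the central
  voters and the stranded markers. We claim that, for each $e$, the candidate
  $x_e$ is elected in at least one wing. Otherwise, all $2e$ stranded markers
  of the points $1,\dots,e$ have level at most $2e-1$. Together with the
  central voters of these levels, this gives $(2e-1)(L-1)+2e>(2e-1)L$ voters
  who must be served by $b_1,\dots,b_{2e-1}$, which is impossible.

  Now fix a wing. Its residents and non-stranded markers are served in their
  own zones. This leaves exactly $w(e)$ places for travelers in $Z_e$ and
  $w(B)$ places in $Z_B$, and no traveler is served by a bridge. Say that a
  block $B$ \emph{owns} the zone $Z_B$, as well as the zones and travelers of
  its points. Then $B$ owns $2w(B)$ travelers and $2w(B)$ places. We show, by
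  induction on $\max B-\min B$, that its travelers fill exactly its own
  places. They can only be served in the zones from $Z_{\min B}$ to $Z_B$. If
  another block $B'$ owns one of these zones, then $B'$ has a point strictly
  between $\min B$ and $\max B$. As the partition is non-crossing, all points
  of $B'$ lie strictly between $\min B$ and $\max B$. By induction, the places
  of $B'$ are filled by the travelers of $B'$. Hence the travelers of $B$ can
  only use the places of $B$, as required.

  Take any point $e$, a wing in which $x_e$ is elected, and the block $B$ that
  contains $e$ in this wing. If the elected option of $B$ did not contain $e$,
  then the $w(e)$ picky travelers of $e$ would all be served in the zones
  $Z_{e'}$ with $e'\in B$ and $e'>e$. This contradicts~\eqref{eq:weights}.
  Hence the elected options cover every point, which completes the first
  stage.

  \step{Equalizing the approval sets.}
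  Let the profile have $m_0$ candidates and voters $v_1,\dots,v_{n_0}$, and
  let $v_i$ approve $s_i$ candidates. Set $T=m_0n_0$. Put dummies
  $f_1,\dots,f_T$ at the front of the candidate list and dummies
  $g_1,\dots,g_T$ at its end. Voter $v_i$ additionally approves $f_j$ for
  $j\le T-m_0i$, and $g_j$ for $j\le m_0i-s_i$. At the front of the voter list
  put $TL$ new voters who approve exactly $f_1,\dots,f_T$. At its end put $TL$
  new voters who approve exactly $g_1,\dots,g_T$. Increase the committee size
  to $k+2T$, so that the district size is still $L$.

  Every voter now approves exactly $T$ candidates. The sequence $T-m_0i$ is
  decreasing, and the sequence $m_0i-s_i$ is non-decreasing because
  $0\le s_i\le m_0$. So each $f_j$ is approved by a prefix of the voter list,
  and each $g_j$ by a suffix. In an inversion, therefore, $c$ cannot be one of
  the $f_j$, and $d$ cannot be one of the $g_j$. Both would have to be
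  original candidates, and $u,v$ would have to be original voters. Thus there
  are still no inversions. In an acceptable assignment the new voters
  necessarily fill the districts of all $2T$ dummies, and they can always be
  assigned in this way. Hence the new profile has an acceptable assignment if
  and only if the old one does.

  \step{From approval sets to rankings.}
  The absence of inversions is closely related to the ``seemingly
  single-crossing'' condition of Elkind and Lackner~\cite{el}. We give the
  short argument that we need. Start with the ranking given by the candidate
  list, and process the voters in order. Each voter takes the previous ranking
  and moves her approved candidates to the top. She keeps the relative order
  among the approved candidates, and also among the others.

  Let $c$ precede $d$ in the candidate list. Their order first changes at the
  first voter who approves $d$ but not $c$. It could only change back at a
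  later voter who approves $c$ but not $d$, and this would be an inversion. So
  the resulting election is single-crossing. A voter $v$ approves a candidate
  $c$ exactly if $\mu_v(c)\le T-1$. Setting $R=T-1$ completes the reduction,
  which clearly runs in polynomial time.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Together with the algorithms of~\cite{bsu,syfe}, our results determine the
complexity of Monroe's rule with Borda dissatisfaction on the single-peaked,
single-crossing, and 1-Euclidean domains, with or without narcissism. The
utilitarian version is NP-complete on all of them. The egalitarian version is
NP-complete for general single-crossing elections, and is in P in the other
cases. Since the Chamberlin--Courant rule is easy on all these domains, the
hardness is due to the requirement of equal districts.

Several questions remain. In the proof of Theorem~\ref{thm:util}, the gap
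between yes- and no-instances is tiny compared with the total cost, so an
approximation scheme for single-peaked elections is not excluded. Both
reductions use large districts, and it would be interesting to know what
happens if $n/k$ is bounded. Finally, the proof of Theorem~\ref{thm:egal}
needs a large committee. We do not know whether \textsc{egalitarian Monroe}
for single-crossing elections is fixed-parameter tractable with respect
to~$k$.

\end{document}
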